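\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\pmaj}{pmaj}
\DeclareMathOperator{\Cr}{cr}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\maj}{maj}
\DeclareMathOperator{\des}{des}
\DeclareMathOperator{\NE}{ne}
\DeclareMathOperator{\Sh}{Sh}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\FF}{\mathcal{F}(D;\be,\bc)}
\newcommand{\X}{\blacksquare}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}_q}

\begin{document}

\title{A Major Index for Fillings of Arbitrary Shapes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We define a major index for 01-fillings, with at most one 1 in each row, of any finite set of cells. We determine all shapes on which it is equidistributed with the number of north-east chains for every choice of row and column sums: they are the shapes that avoid four kinds of dents. This contains the equidistribution theorems for set partitions and for moon polyominoes. On the remaining shapes, no local extension of MacMahon's major index has this property.
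\end{abstract}

\section{Introduction}

Let $w=w_1\cdots w_n$ be a word of integers. We write $\inv(w)$ for the number of pairs $i<j$ with $w_i>w_j$. A \emph{descent} of $w$ is an index $i$ with $w_i>w_{i+1}$. The number of descents is $\des(w)$, and their sum is the \emph{major index} $\maj(w)$. MacMahon \cite{MacMahon} proved that $\inv$ and $\maj$ have the same distribution on the rearrangements of a word, and Foata \cite{Foata} gave a bijective proof.

Chen, Gessel, Yan and Yang \cite{CGYY} carried this theorem over to set partitions. Their statistic $\pmaj$ is equidistributed with the number of 2-crossings once the sets of minimal and maximal block elements are fixed. Set partitions are fillings of a triangular array of cells, and 2-crossings are north-east chains in these fillings. Chen, Poznanovi\'c, Yan and Yang \cite{CPYY} replaced the triangle by a \emph{moon polyomino}, that is, a shape whose rows and columns are intervals and whose rows are pairwise comparable by inclusion. They showed that their major index obeys the product formula found by Kasraoui \cite{Kasraoui} for north-east chains. To our knowledge, this is the widest class of shapes for which such a theorem is known. Other questions about chains have been studied on further shapes; see \cite{PYY} for layer polyominoes and \cite{JK} for skew shapes.

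In this paper we make no assumption on the shape. We show that MacMahon's major index has exactly one local extension to arbitrary shapes, and that it specializes to the statistics of \cite{CGYY,CPYY}. Our main theorem is a necessary and sufficient condition on the shape for this statistic to be equidistributed with the number of north-east chains for all row and column sums. Shapes that satisfy the condition may have holes and incomparable rows, and their generating functions need not be products of $q$-binomial coefficients.

Section 2 contains the definitions and the statements. In Section 3 we prove the uniqueness of the statistic, the necessity of the condition, and a formula for the generating function. Sufficiency is proved in Section 4 by a bijection.

\section{Definitions and the main results}

A \emph{shape} is a finite set $D\subseteq\mathbb Z^2$. The cell $(i,j)$ lies in row $i$ and column $j$. Rows are numbered downward and columns from left to right. A \emph{rectangle} is a product of two nonempty intervals of integers. A \emph{filling} $F$ of $D$ places a 0 or a 1 in each cell, with at most one 1 in each row. If row $i$ is nonempty, then $w_i$ denotes the column of its 1. Let $\FF$ be the set of fillings with row sums $\be$ and column sums $\bc$. For a rectangle $Q\subseteq D$, the word $F_Q$ lists the columns of the 1's in $Q$ from top to bottom.

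Two nonempty rows $a<b$ are \emph{linked} if the smallest rectangle containing their 1's lies in $D$. In this case let $J_{ab}$ be the largest interval containing $w_a$ and $w_b$ such that $[a,b]\times J_{ab}\subseteq D$. Let $a^*$ be the last row in $[a,b-1]$ that has a 1 in a column of $J_{ab}$. Define
\begin{align*}
\NE(F)&=\#\{\text{linked pairs } a<b : w_a>w_b\},\\
\maj(F)&=\#\{\text{linked pairs } a<b : w_{a^*}>w_b\}.
\end{align*}
The 1's of a pair counted by $\NE(F)$ form a \emph{north-east chain}, or simply a \emph{chain}. If $D$ is a rectangle, then $\NE(F)=\inv(F_D)$. Also $\maj(F)=\maj(F_D)$, because a descent of $F_D$ at position $k$ is counted for $k$ choices of $a$.

Call a statistic on the fillings of all shapes \emph{local} if it has the form
\[
F\longmapsto\sum_{Q\subseteq D}\delta(F|_Q),
\]
where $Q$ runs over the rectangles in $D$, and the weight $\delta$ is a function on fillings of rectangles that does not depend on $D$. The statistic $\NE$ is local: its weight is 1 when the upper right and lower left corners of $Q$ form a chain, and 0 otherwise.

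\begin{thm}\label{local}
The statistic $\maj$ is local. It is the only local statistic whose value on every filling $F$ of a rectangle $Q$ is the major index of the word $F_Q$.
\end{thm}

\begin{ex}\label{partitions}
Represent a partition $P$ of $[n]$ by the arcs $(i,j)$, $i<j$, that join consecutive elements of a block, and label the arcs from right to left by their left endpoints. For a right endpoint $a$, let $\sigma(a)$ list the labels of the arcs with $i<a\le j$ in increasing order of $j$. The statistic of \cite{CGYY} is $\pmaj(P)=\sum_a\des(\sigma(a))$.

Take $D=\{(j,n+1-i):1\le i<j\le n\}$, and put a 1 in the cell $(j,n+1-i)$ for each arc $(i,j)$. Fixing the set $S$ of minimal block elements and the set $T$ of maximal block elements amounts to fixing $\be$ and $\bc$. Two nonempty rows $a<b$ are linked exactly when the arc ending at $b$ starts before $a$, and then $J_{ab}$ consists of all columns of row $a$. Hence $\NE(F)$ is the number $\Cr_2(P)$ of 2-crossings. For fixed $a$, the pairs counted by $\maj(F)$ correspond to the descents of $\sigma(a)$, so $\maj(F)=\pmaj(P)$.
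\end{ex}

\begin{ex}
Let $Q_1,\dots,Q_k$ be the maximal rectangles of a moon polyomino, in order of height. Their row sets increase and their column sets decrease. So the $Q_i$ that contain a given rectangle of $D$ have consecutive indices, and locality gives
\[
\maj(F)=\sum_{i=1}^k\maj(F_{Q_i})-\sum_{i=1}^{k-1}\maj(F_{Q_i\cap Q_{i+1}}).
\]
This is the definition in \cite{CPYY}, up to a half-turn of the picture.
\end{ex}

We now describe the obstructions. By a \emph{line} we mean the vertical line between two consecutive columns. A \emph{seam} $s$ consists of a line together with a maximal interval $I(s)=[a_s,b_s]$ of rows in which $D$ has cells on both sides of that line. We put $|s|=b_s-a_s+1$, and say that $s$ \emph{contains} the rows in $I(s)$.

A \emph{dent} is a pair of seams $(s,t)$ with
\begin{equation}\label{stagger}
a_s<a_t\le b_s<b_t
\end{equation}
such that every line strictly between them carries a seam containing $[a_t-1,b_s+1]$. Equivalently, it is a rectangle with at least three rows and three columns, all of whose cells lie in $D$ except for two opposite corners. This rectangle, the \emph{window} of the dent, has rows $[a_t-1,b_s+1]$, and $s$ and $t$ separate its two outer columns from the others. The dent is a \emph{left} or a \emph{right} dent according as $t$ lies to the left or to the right of $s$. Its \emph{overlap} is $b_s-a_t+1$ and its \emph{length} is $|t|$. We take the word ``dent'' from Jel\'inek and Karpilovskij \cite{JK}, who exclude the $3\times3$ case as a subshape in their study of longest chains in skew shapes.

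A dent is \emph{deep} if it is of one of the following kinds, shown in Figure \ref{dents}:
\begin{enumerate}
\item[(a)] a left dent of overlap at least 2;
\item[(b)] a left dent of overlap 1 and length at least 3;
\item[(c)] a right dent of overlap at least 3;
\item[(d)] a right dent of overlap 2 and length at least 4.
\end{enumerate}
The other dents are \emph{shallow}. These are the left dents of overlap 1 and length 2, the right dents of overlap 1, and the right dents of overlap 2 and length 3.

\begin{figure}[ht]
\[
\setlength{\arraycolsep}{2pt}
\text{(a)}\ \begin{array}{ccc}\cdot&\X&\X\\ \X&\X&\X\\ \X&\X&\X\\ \X&\X&\cdot\end{array}\qquad\quad
\text{(b)}\ \begin{array}{ccc}\cdot&\X&\X\\ \X&\X&\X\\ \X&\X&\cdot\\ \X&\X&*\end{array}\qquad\quad
\text{(c)}\ \begin{array}{ccc}\X&\X&\cdot\\ \X&\X&\X\\ \X&\X&\X\\ \X&\X&\X\\ \cdot&\X&\X\end{array}\qquad\quad
\text{(d)}\ \begin{array}{ccc}\X&\X&\cdot\\ \X&\X&\X\\ \X&\X&\X\\ \cdot&\X&\X\\ *&\X&\X\end{array}
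\]
\caption{The smallest deep dents. A square is a cell of $D$, a dot is a missing cell, and a star may be either.}
\label{dents}
\end{figure}

\begin{thm}\label{main}
For any shape $D$, the following are equivalent.
\begin{enumerate}
\item[\rm(i)] For all $\be$ and $\bc$,
\begin{equation}\label{equi}
\sum_{F\in\FF}q^{\maj(F)}=\sum_{F\in\FF}q^{\NE(F)}.
\end{equation}
\item[\rm(ii)] Equation \eqref{equi} holds whenever the row sums add up to at most five.
\item[\rm(iii)] $D$ has no deep dent.
\end{enumerate}
\end{thm}

The top and bottom rows of a window are incomparable. So \eqref{equi} holds for every shape whose rows are pairwise comparable, whether or not its rows and columns are intervals. In particular we recover the equidistribution theorems of \cite{CGYY} and \cite{CPYY}. In the other direction, Theorems \ref{local} and \ref{main} show that a different local definition would not help.

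\begin{cor}
If $D$ has a deep dent, then no local statistic that reduces to MacMahon's major index on rectangles is equidistributed with $\NE$ on all the sets $\FF$.
\end{cor}

\begin{ex}\label{square}
Let all row and column sums be 1, and remove two opposite corners from the $4\times4$ square. There are 14 fillings. If the corners are $(1,4)$ and $(4,1)$, the only dent is shallow, and both statistics have generating function
\[
1+3q+5q^2+4q^3+q^4 .
\]
This polynomial is not symmetric, so it is not a product of $q$-binomial coefficients. If the corners are $(1,1)$ and $(4,4)$, the dent is deep, and the generating functions of $\maj$ and $\NE$ are respectively
\[
1+4q+4q^2+4q^3+q^5\quad\text{and}\quad 1+4q+5q^2+2q^3+q^4+q^5 .
\]
\end{ex}

\begin{ex}
For $n\ge5$, the band $\{(i,j):1\le i\le n,\ 1\le j-i\le d\}$ satisfies (i) if and only if $d\le4$. Indeed, it has only right dents, and its seams have at most $d-1$ rows. For $d\ge5$, the rectangle $[1,5]\times[5,d+2]$ is a window of kind (c).
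\end{ex}

When there are no dents at all, the generating function can be written down. Order the seams by setting $s\prec t$ if
\begin{itemize}
\item $b_s<b_t$, or
\item $b_s=b_t$ and $a_s>a_t$, or
\item $I(s)=I(t)$ and $s$ lies to the left of $t$.
\end{itemize}
A rectangle in $D$ \emph{crosses} a seam $s$ if it has cells on both sides of the line of $s$ and its rows lie in $I(s)$. Let $R(s)=I(s)\times J(s)$ be the widest rectangle in $D$ with row set $I(s)$ that crosses $s$ and crosses no earlier seam. The line of $s$ cuts it into a left part $R^-(s)$ and a right part $R^+(s)$. Let $m_s^-(F)$ and $m_s^+(F)$ be the numbers of 1's in these parts.

\begin{thm}\label{product}
If $D$ has no dent, then both sides of \eqref{equi} are equal to
\begin{equation}\label{prodformula}
\sum_{\substack{F\in\FF\\ \NE(F)=0}}\ \prod_s\qbin{m_s^-(F)+m_s^+(F)}{m_s^-(F)},
\end{equation}
where $s$ runs over the seams of $D$. Suppose in addition that all rows and columns of $D$ are intervals and that $\FF$ is nonempty. Then the numbers $m_s^\pm(F)$ are constant on $\FF$, and the sum has exactly one term.
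\end{thm}

In Example \ref{partitions}, let $s$ be the seam to the right of column $n+1-i$, where $1<i<n$. Then $m_s^-$ is 1 if $i\notin T$ and 0 otherwise. Moreover, $m_s^-+m_s^+$ is the number $h(i)$ of arcs $(i',j)$ with $i'\le i<j$. Since $h(1)\le1$, formula \eqref{prodformula} becomes the product $\prod_{i\notin T}(1+q+\cdots+q^{h(i)-1})$ of \cite{CGYY}.

\section{Proofs for the main results}

\begin{proof}[\bf Proof of Theorem \ref{local}]
The values of a local statistic on rectangles determine its weight, by induction on the size of the rectangle. This gives uniqueness.

For $Q=[a,b]\times J$, put $d(F|_Q)=1$ if $a<b$, rows $a$ and $b$ both have a 1 in $Q$, and $F_Q$ ends with a descent. Put $d(F|_Q)=0$ otherwise. Define $\delta$ recursively by
\[
d(F|_{[a,b]\times J})=\sum_{J'\subseteq J}\delta(F|_{[a,b]\times J'}),
\]
where $J'$ runs over nonempty intervals. For fixed $a$ and $b$, the maximal intervals $J$ with $[a,b]\times J\subseteq D$ are disjoint. Hence $\sum_{Q\subseteq D}\delta(F|_Q)$ is the sum of $d(F|_{[a,b]\times J})$ over all $a<b$ and all such maximal $J$. This sum is $\maj(F)$.
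\end{proof}

In Theorem \ref{main}, (i) trivially implies (ii). We prove here that (ii) implies (iii). The remaining implication is Theorem \ref{bijection}.

\begin{proof}[\bf Proof of Theorem \ref{main}, (ii)$\Rightarrow$(iii)]
Let $(s,t)$ be a deep dent. Select the two outer columns of its window and the inner column adjacent to $t$, and call them $1,2,3$ from left to right. Select the top and bottom rows of the window, together with $2$, $1$, $3$ or $2$ of its other rows in case (a), (b), (c) or (d), respectively. In cases (b) and (d) also select row $b_s+2$, which belongs to $I(t)$. The selected rows and columns meet in the corresponding pattern of Figure \ref{dents}. Give each selected row the sum 1, and give all unselected rows and columns the sum 0.

Consider a rectangle with at least two rows whose corners lie in selected rows and columns. It lies in $D$ exactly when it contains neither of the two missing corners of the window. Inside the window this is clear. If the rectangle reaches row $b_s+2$ and avoids the lower missing corner, then it uses only the two columns adjacent to $t$, and the claim is again clear. Both statistics can therefore be computed in the pattern itself.

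Table \ref{table} lists all fillings for one choice of column sums in each pattern. The fillings that use a starred cell contribute equally to the two sides of \eqref{equi}. The left side minus the right side is
\[
\text{(a)}\ -q^2(1-q)^2,\qquad \text{(b)}\ -q(1-q)^2,\qquad \text{(c)}\ q^2(1-q)^2,\qquad \text{(d)}\ q^2(1-q)^2 .
\]
In each case it is nonzero, and at most five 1's are used.
\end{proof}

\begin{table}[ht]
\centering\small
\begin{tabular}{cc|lllll}
&column sums&\multicolumn{5}{c}{fillings, followed by $(\NE,\maj)$}\\ \hline
(a)&$(1,2,1)$&2132 (0,0)&2231 (1,1)&2312 (1,1)&2321 (2,3)&3122 (1,1)\\
&&3212 (2,2)&3221 (4,3)\\ \hline
(b)&$(2,1,1)$&2311 (0,0)&3112 (0,0)&3121 (1,2)&3211 (3,2)&2113* (0,0)\\ \hline
(c)&$(2,2,1)$&11223 (0,0)&12123 (1,2)&12213 (2,3)&21123 (2,1)&21213 (3,4)\\
&&22113 (4,2)&11232 (1,2)&11322 (2,2)&12132 (2,4)&12312 (3,5)\\
&&13122 (3,1)&13212 (4,4)&21132 (3,2)&21312 (4,4)&23112 (5,3)\\ \hline
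(d)&$(2,2,1)$&11223 (0,0)&11232 (1,2)&11322 (2,1)&12123 (1,2)&12132 (2,4)\\
&&13122 (3,2)&21123 (2,1)&21132 (3,2)&12231* (0,0)&12321* (1,2)\\
&&13221* (2,1)&21231* (1,1)&21321* (2,2)&22131* (2,2)&23121* (3,3)
\end{tabular}
\caption{Fillings of the patterns in Figure \ref{dents}, written as words $w_1w_2\cdots$. A star marks those that use the starred cell.}
\label{table}
\end{table}

The rest of the argument depends on how the rectangles $R(s)$ meet. The following three facts are immediate from the definitions.
\begin{enumerate}
\item[(S1)] If $I(s)\subsetneq I(t)$, then $s\prec t$.
\item[(S2)] If $s\prec t$ share a row and $I(s)\not\subseteq I(t)$, then \eqref{stagger} holds.
\item[(S3)] If a seam on the left or right boundary line of $R(s)$ contains $I(s)$, then it precedes $s$. By (S1), its row set is exactly $I(s)$.
\end{enumerate}
Whenever $s$ and $t$ satisfy \eqref{stagger}, the \emph{direction} of $(s,t)$ is the side of $s$ on which $t$ lies.

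\begin{lemma}\label{extract}
Let $s$ and $t$ satisfy \eqref{stagger}. Suppose that every line strictly between them carries a seam containing $I(s)$ or $I(t)$. Then $D$ has a dent with the direction of $(s,t)$, with overlap $b_s-a_t+1$, and with length at least $|t|$.
\end{lemma}

\begin{proof}
List these seams in order from $s$ to $t$, including $s$ and $t$. Let $t'$ be the first one that misses row $a_t-1$. It does not contain $I(s)$, so it contains $I(t)$ and begins in row $a_t$. Let $s'$ be the last one before $t'$ that misses row $b_s+1$; it exists because $s$ misses this row. It does not contain $I(t)$, so it contains $I(s)$ and ends in row $b_s$. The seams between $s'$ and $t'$ contain both $a_t-1$ and $b_s+1$. Thus $(s',t')$ is the required dent.
\end{proof}

\begin{lemma}\label{meet}
Suppose that $s\prec t$ and $R(s)\cap R(t)\ne\emptyset$. Then one of the following holds.
\begin{enumerate}
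\item[\rm(1)] $I(s)\subseteq I(t)$, and $J(t)$ is contained in the column set of $R^-(s)$ or of $R^+(s)$.
\item[\rm(2)] The inequalities \eqref{stagger} hold, $R(s)$ lies on one side of the line of $t$, and $D$ has a dent with the direction of $(s,t)$, with overlap $b_s-a_t+1$, and with length at least $|t|$.
\end{enumerate}
\end{lemma}

\begin{proof}
The intervals $J(s)$ and $J(t)$ share a column. So their union $J$ is an interval, and each line inside $J$ is inside $J(s)$ or $J(t)$.

Suppose that $I(s)\subseteq I(t)$. Then $I(s)\times J$ lies in $D$ and crosses only seams that are crossed by $R(s)$ or $R(t)$. None of these precedes $s$, so $J=J(s)$. Since $R(t)$ does not cross the earlier seam $s$, we obtain (1).

Otherwise \eqref{stagger} holds by (S2). The line of $t$ is not inside $J(s)$, since $t$ would then contain $I(s)$. Every line strictly between $s$ and $t$ is inside $J$, so it carries a seam containing $I(s)$ or $I(t)$. Now (2) follows from Lemma \ref{extract}.
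\end{proof}

\begin{lemma}\label{first}
Let $Q\subseteq D$ be a rectangle whose number of rows exceeds the overlap of every dent. Then $s$ is the earliest seam crossed by $Q$ if and only if $Q$ crosses $s$ and $Q\subseteq R(s)$.
\end{lemma}

\begin{proof}
The ``if'' part holds because $R(s)$ crosses no seam earlier than $s$. Conversely, let $s$ be the earliest seam crossed by $Q$. Suppose that $Q$ crosses a seam $t$ that does not contain $I(s)$, and take such a $t$ nearest to $s$. By (S2) and Lemma \ref{extract}, there is a dent of overlap $|I(s)\cap I(t)|$. This is at least the number of rows of $Q$, a contradiction. So all seams crossed by $Q$ contain $I(s)$. We can therefore extend $Q$ vertically to the row set $I(s)$ without leaving $D$ or crossing new seams. Hence $Q\subseteq R(s)$.
\end{proof}

Fix a seam $s$ and a filling $F$. The word $F_{R(s)}$ is a shuffle of $u=F_{R^-(s)}$ and $v=F_{R^+(s)}$, and every letter of $u$ is smaller than every letter of $v$. Such a shuffle is determined by the binary word $\beta_s(F)$ that has a 0 for each letter of $u$ and a 1 for each letter of $v$.

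An \emph{$s$-move} replaces $F_{R(s)}$ by any shuffle of $u$ and $v$, written in the same rows, and changes nothing outside $R(s)$. It preserves all row and column sums. In case (1) of Lemma \ref{meet}, an $s$-move leaves the word $F_{R(t)}$ unchanged. Indeed, the part of this word that comes from $I(s)$ is the subword of $u$ or $v$ formed by the letters in $J(t)$.

\begin{proof}[\bf Proof of Theorem \ref{product}]
By Theorem \ref{bijection}, whose proof does not use the present theorem, it suffices to treat $\NE$. Since there are no dents, Lemma \ref{first} applies to the rectangle spanned by any chain. Sorting the chains by the earliest seam that this rectangle crosses, we get
\[
\NE(F)=\sum_s\inv(\beta_s(F)).
\]
If $s\prec t$ and $R(s)$ meets $R(t)$, then case (1) of Lemma \ref{meet} holds. So an $s$-move preserves $\beta_t$. A $t$-move preserves $\beta_s$ as well, since it moves each 1 within its row and within $J(t)$. Thus a move at one seam rearranges the binary word of that seam arbitrarily and fixes all the others.

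Given $F$, run through the seams in order, and at each seam apply the move that makes its binary word weakly increasing. The result $F_0$ has $\NE(F_0)=0$. The map $F\mapsto(F_0,(\beta_s(F))_s)$ is a bijection onto the pairs consisting of a filling $F_0\in\FF$ without chains and a rearrangement of each $\beta_s(F_0)$. Its inverse restores the binary words in the reverse order. The generating function of $\inv$ on the rearrangements of a binary word is a $q$-binomial coefficient, so \eqref{prodformula} follows.

Now let all rows and columns be intervals, so that each line carries at most one seam. Let $\lambda_s$ be the number of 1's in the rows $I(s)$ to the left of $s$. Every row outside $I(s)$ lies on one side of the line of $s$, so $\lambda_s$ is determined by $\be$ and $\bc$. If no row in $I(s)$ has a cell to the left of $R(s)$, then $m_s^-=\lambda_s$. Otherwise all such rows belong to the seam $r$ on the left boundary line of $R(s)$. By Lemma \ref{extract}, the intervals $I(r)$ and $I(s)$ are comparable. By (S1) and (S3), it follows that $I(r)\subseteq I(s)$ and $r\prec s$. Hence $m_s^-=\lambda_s-\lambda_r$. The same argument on the right shows that $m_s^+$ is determined by $\be$ and $\bc$.

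Finally, we show that the words $\beta_s(F)$ determine $F$ within $\FF$. By induction along $\prec$, they determine on which side of $s$ each 1 in the rows $I(s)$ lies. For the earlier seams on the boundary of $R(s)$ tell us which of these 1's lie to the left or to the right of $R(s)$, and $\beta_s(F)$ places the rest. Since the rows are intervals, this information locates every 1. In a filling without chains every $\beta_s$ is the increasing word with $m_s^-$ zeros and $m_s^+$ ones, so there is only one such filling.
\end{proof}

\begin{remark}
The number five in Theorem \ref{main} cannot be lowered. Take pattern (c) as the shape $D$. A filling with at most four 1's has an empty row. Deleting that row changes neither statistic, and it leaves a shape with no deep dent.
\end{remark}

\begin{remark}
Theorem \ref{main} concerns all column sums at once. If only column sums 0 and 1 are allowed, then (iii) is still sufficient, and Example \ref{square} shows that \eqref{equi} can still fail. We do not classify the shapes for this restricted problem.
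\end{remark}

\section{A Foata-type bijection}

In this section we construct a bijection that sends $\maj$ to $\NE$ on any shape without deep dents. The proofs in \cite{CGYY,CPYY} compute the generating function by inserting one extreme letter or column at a time. We instead perform one shuffle at each seam. The shuffle keeps its last letter fixed, and this is what allows shallow dents.

For a word $w$, put $\Delta(w)=\maj(w)-\inv(w)$. Let $\Sh(u,v)$ denote the set of shuffles of the words $u$ and $v$. The next lemma is a bijective form of a special case of the shuffle theorem of Stanley \cite{Stanley} and of Garsia and Gessel \cite{GG}. Related bijections and refinements appear in \cite{HLR,Novick,JZ}. We claim no novelty for it, but include a proof.

\begin{lemma}\label{shuffle}
Suppose that every letter of $u$ is smaller than every letter of $v$. There is a bijection $\psi$ from $\Sh(u,v)$ to itself that preserves the last letter and satisfies
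\[
\inv(\psi(w))-\inv(w)=\Delta(w)-\Delta(u)-\Delta(v).
\]
\end{lemma}

\begin{proof}
Let $u$ and $v$ have lengths $k$ and $l$. For $w\in\Sh(u,v)$, let $\beta(w)$ be the binary word that records the letters of $u$ by 0 and those of $v$ by 1. We define a rearrangement $\theta(w)$ of $\beta(w)$ with the same last digit.

If $k+l\le1$, let $\theta(w)=\beta(w)$. Otherwise let $y$ be the last digit of $\beta(w)$. Let $\varepsilon=1$ if the word, $u$ or $v$, that supplies the last letter of $w$ ends with a descent, and let $\varepsilon=0$ if it does not. Delete the last letter of $w$ to get a shuffle $w'$ of a shorter pair of words. Write $\theta(w')=\gamma x$, where $x$ is a single digit, and set
\[
\theta(w)=\begin{cases}x\gamma y&\text{if }y=\varepsilon,\\ \gamma xy&\text{if }y\ne\varepsilon.\end{cases}
\]
From $\theta(w)$, $u$ and $v$ we can recover $y$, then $\varepsilon$, and then $\theta(w')$. By induction, $\theta$ is injective. It is therefore a bijection onto the binary words with $k$ zeros and $l$ ones.

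We claim that
\begin{equation}\label{theta}
\inv(\theta(w))=\maj(w)-\maj(u)-\maj(v).
\end{equation}
Note that $x$ is also the last digit of $\beta(w')$. So in passing from $w'$ to $w$, the right side of \eqref{theta} increases by the following amounts:
\[
\begin{array}{c|cc}
&x=0&x=1\\ \hline
y=0&\varepsilon l&l+(1-\varepsilon)(k-1)\\
y=1&-\varepsilon(l-1)&\varepsilon k
\end{array}
\]
On the left side, appending $y$ adds $l$ inversions if $y=0$ and none if $y=1$. Moving $x$ to the front adds the number of zeros of $\theta(w')$ if $x=1$, and subtracts its number of ones if $x=0$. These changes give the same table, which proves \eqref{theta}.

Let $\psi(w)$ be the shuffle with $\beta(\psi(w))=\theta(w)$. It has the same last letter as $w$, and
\[
\inv(\psi(w))=\inv(u)+\inv(v)+\inv(\theta(w))=\maj(w)-\Delta(u)-\Delta(v).\qedhere
\]
\end{proof}

From now on, $D$ has no deep dent. For each seam $s$, put
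\[
\Delta_s(F)=\Delta(F_{R(s)})-\Delta(F_{R^-(s)})-\Delta(F_{R^+(s)}).
\]

\begin{lemma}\label{decomp}
For every filling $F$ of $D$, we have $\maj(F)=\NE(F)+\sum_s\Delta_s(F)$.
\end{lemma}

\begin{proof}
By Theorem \ref{local}, the statistic $\maj-\NE$ is local. It vanishes on all rectangles with at most two rows or with one column, and by induction so does its weight $\delta$. Shallow dents have overlap at most 2, so Lemma \ref{first} applies to all the remaining rectangles. Group them by the earliest seam that they cross. The group of $s$ consists of those that lie in $R(s)$ but in neither $R^-(s)$ nor $R^+(s)$. By locality, the sum of $\delta$ over this group is $\Delta_s(F)$.
\end{proof}

Call an $s$-move \emph{anchored} if it preserves the last letter of $F_{R(s)}$. Such a move fixes the lowest 1 in $R(s)$. In particular, it does not change row $b_s$.

\begin{lemma}\label{key}
Let $F'$ be obtained from $F$ by an anchored $s$-move. Then
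\begin{enumerate}
\item[\rm(1)] $\NE(F')-\NE(F)=\inv(F'_{R(s)})-\inv(F_{R(s)})$;
\item[\rm(2)] $\Delta_t(F')=\Delta_t(F)$ for every seam $t\succ s$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $|s|\le2$, then $F'=F$. So assume that $|s|\ge3$.

(1) The chains inside $R(s)$ are the inversions of its word, and the chains with both 1's outside $R(s)$ are unchanged. Fix a 1 at a cell $(i,j)\notin R(s)$. We must show that the number of 1's at cells $(i',j')\in R(s)$ that form a chain with it is the same in $F$ and $F'$. Since $R(s)\subseteq D$, two cases are immediate.

\emph{Case 1: $i\in I(s)$.} Whether $(i',j')$ forms a chain with $(i,j)$ depends only on $i'$. The move preserves the row sums of $R(s)$.

\emph{Case 2: $j\in J(s)$.} Whether $(i',j')$ forms a chain with $(i,j)$ depends only on $j'$. The move preserves the column sums of $R(s)$.

In the remaining cases a chain is possible only if $(i,j)$ lies above and to the right of $R(s)$, or below and to the left of it.

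\emph{Case 3: $(i,j)$ lies above and to the right.} The rectangle of a chain would cross a seam $r$ on the right boundary line of $R(s)$, with $a_r<a_s\le b_r$. By (S3), $b_r<b_s$. The lines strictly between $r$ and $s$ carry seams containing $I(s)$. Applied to $(r,s)$, Lemma \ref{extract} gives a left dent of length at least $|s|\ge3$, which is deep. So there is no such chain.

\emph{Case 4: $(i,j)$ lies below and to the left.} The rectangle of a chain crosses a seam $t$ on the left boundary line of $R(s)$, with $a_t\le i'\le b_s<b_t$. By (S3), $a_s<a_t$. Applied to $(s,t)$, Lemma \ref{extract} gives a left dent of overlap $b_s-a_t+1$. This dent is shallow, so $a_t=i'=b_s$. Thus only row $b_s$ can take part in such a chain, and this row is unchanged.

(2) The number $\Delta_t(F)$ depends only on the word $F_{R(t)}$. This word is unchanged if $R(t)$ is disjoint from $R(s)$, and also in case (1) of Lemma \ref{meet}. Suppose that case (2) of that lemma holds, and write $b=b_s$. If the overlap is 1, then $R(s)$ meets $R(t)$ only in row $b$, which is unchanged.

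Otherwise the dent, being shallow, is a right dent of overlap 2 and length 3. Then $I(t)=\{b-1,b,b+1\}$, and $R(s)$ lies to the left of $t$. If at most one of the rows $b-1$ and $b$ has a 1 in $R(s)$, then the anchored move changes neither row, and we are done. If both do, then in both $F$ and $F'$ the only 1 of $R(t)$ that can lie to the right of $t$ is in its last row. Appending to a word a letter larger than all its letters changes neither $\maj$ nor $\inv$. Hence $\Delta_t(F)=\Delta_t(F')=0$.
\end{proof}

Let $\psi_s$ be the anchored $s$-move that applies the map $\psi$ of Lemma \ref{shuffle} to $F_{R(s)}$, with $u=F_{R^-(s)}$ and $v=F_{R^+(s)}$. It preserves $u$, $v$ and the occupied rows of $R(s)$, so it is a bijection from $\FF$ to itself. List the seams as $s_1\prec\cdots\prec s_N$, and define
\[
\Phi=\psi_{s_N}\circ\cdots\circ\psi_{s_1}.
\]

\begin{thm}\label{bijection}
If $D$ has no deep dent, then $\Phi$ is a bijection from $\FF$ to itself, and
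\[
\NE(\Phi(F))=\maj(F).
\]
Moreover, $\Phi$ fixes the lowest $1$ of $F$, and it preserves the number of $1$'s in every maximal horizontal or vertical run of cells of $D$.
\end{thm}

\begin{proof}
For $0\le k\le N$, put $H_k=\NE+\sum_{i>k}\Delta_{s_i}$. Then $H_N=\NE$, and $H_0=\maj$ by Lemma \ref{decomp}. By Lemma \ref{key}(1) and Lemma \ref{shuffle},
\[
\NE(\psi_{s_k}(F))=\NE(F)+\Delta_{s_k}(F).
\]
Together with Lemma \ref{key}(2), this gives $H_k(\psi_{s_k}(F))=H_{k-1}(F)$ for every $F$. Composing these identities yields $\NE(\Phi(F))=\maj(F)$. The last assertions hold because each $\psi_s$ acts inside a rectangle of $D$, preserves the row and column sums of that rectangle, and fixes its lowest 1.
\end{proof}

This completes the proofs of Theorems \ref{main} and \ref{product}.

\begin{ex}
Let $D$ be the first shape in Example \ref{square}. It has three seams, with
\[
R(s_1)=[1,3]\times[1,3],\qquad R(s_2)=[2,4]\times[2,4],\qquad R(s_3)=[1,4]\times[2,3].
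\]
The filling $F=1243$ has $\NE(F)=1$ and $\maj(F)=2$. The move $\psi_{s_1}$ fixes it. The word in $R(s_2)$ is $243$, a shuffle of $23$ and $4$, and $\psi$ turns it into $423$. The move $\psi_{s_3}$ changes nothing. So $\Phi(F)=1423$, which has two chains.
\end{ex}

We close by relating $\Phi$ to Foata's map. If $D$ is a rectangle with two columns, there is one seam, and $\varepsilon=0$ at every step of Lemma \ref{shuffle}. Appending the larger letter then leaves the word built so far alone, while appending the smaller letter first moves its last letter to the front. This is Foata's second fundamental transformation \cite{Foata} on words in two letters. In general, $\Phi$ applies one map of this kind at each seam, with the choice between the two rules reversed at the descents of $u$ and $v$.

\begin{thebibliography}{99}

\bibitem{CGYY} W.\,Y.\,C. Chen, I.\,M. Gessel, C.\,H. Yan and A.\,L.\,B. Yang, A major index for matchings and set partitions, \emph{J. Combin. Theory Ser. A} 115 (2008), 1069--1076.

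\bibitem{CPYY} W.\,Y.\,C. Chen, S. Poznanovi\'c, C.\,H. Yan and A.\,L.\,B. Yang, Major index for 01-fillings of moon polyominoes, \emph{J. Combin. Theory Ser. A} 117 (2010), 1058--1081.

\bibitem{Foata} D. Foata, On the Netto inversion number of a sequence, \emph{Proc. Amer. Math. Soc.} 19 (1968), 236--240.

\bibitem{GG} A.\,M. Garsia and I. Gessel, Permutation statistics and partitions, \emph{Adv. Math.} 31 (1979), 288--305.

\bibitem{HLR} J. Haglund, N. Loehr and J.\,B. Remmel, Statistics on wreath products, perfect matchings, and signed words, \emph{European J. Combin.} 26 (2005), 835--868.

\bibitem{JK} V. Jel\'inek and M. Karpilovskij, Fillings of skew shapes avoiding diagonal patterns, \emph{Discrete Math. Theor. Comput. Sci.} 22(2) (2021), \#8.

\bibitem{JZ} K.\,Q. Ji and D.\,T.\,X. Zhang, Some refinements of Stanley's shuffle theorem, arXiv:2203.13543.

\bibitem{Kasraoui} A. Kasraoui, Ascents and descents in 01-fillings of moon polyominoes, \emph{European J. Combin.} 31 (2010), 87--105.

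\bibitem{MacMahon} P.\,A. MacMahon, \emph{Combinatory Analysis}, Cambridge University Press, 1915--1916.

\bibitem{Novick} M. Novick, A bijective proof of a major index theorem of Garsia and Gessel, \emph{Electron. J. Combin.} 17 (2010), \#R64.

\bibitem{PYY} M. Phillipson, C.\,H. Yan and J. Yeh, Chains of length 2 in fillings of layer polyominoes, \emph{Electron. J. Combin.} 20(3) (2013), \#P51.

\bibitem{Stanley} R.\,P. Stanley, Ordered structures and partitions, \emph{Mem. Amer. Math. Soc.} 119 (1972).

\end{thebibliography}

\end{document}
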